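\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title{Potency of 3-Manifold Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aschenbrenner, Friedl and Wilton have asked whether the fundamental group of an aspherical 3-manifold is potent, that is, whether each nontrivial element has every positive integer as its order in some finite quotient. We show that the answer is no, even for hyperbolic knot complements and closed hyperbolic manifolds. We also show that every finitely generated 3-manifold group is virtually potent. For a hyperbolic manifold built from $t$ tetrahedra, we prove that no nontrivial element misses more than $C^t$ orders, where $C$ is an absolute constant. When the traces are algebraic integers the missing orders are themselves at most $C^t$, and this exponential rate cannot be improved.
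\end{abstract}

\section{Introduction}

Let $\pi$ be a group and let $g\in\pi$. Following Shalen \cite{Shalen}, we call a positive integer $n$ a \emph{finitistic order} for $g$ if the image of $g$ in some finite quotient of $\pi$ has order exactly $n$. Otherwise we call $n$ a \emph{missing order}. The group is \emph{potent} if no nontrivial element has a missing order. By the work of Hempel \cite{Hempel} and geometrization, the fundamental group of a compact 3-manifold is residually finite. This gives each nontrivial element some finitistic order greater than $1$, but it does not say which orders occur.

Aschenbrenner, Friedl and Wilton ask the following in their list of open problems \cite[the section ``Potence'']{AFW}:
\begin{quote}
If $M$ is an aspherical 3-manifold with empty or toroidal boundary, is $\pi_1(M)$ potent?
\end{quote}
Several results point toward a positive answer. The groups of fibered manifolds are potent, so the virtual fibering theorems \cite{Agol,PW,Wise} give most 3-manifold groups a potent subgroup of finite index. In a virtually special group, each element of infinite order has all multiples of some integer as finitistic orders \cite[Section 8]{Minasyan}. For a finitely generated, torsion-free Kleinian group, Shalen \cite{Shalen} proves that each fixed $n>2$ is missing for only finitely many conjugacy classes. Earlier results on orders in quotients of Kleinian groups appear in \cite{AH}.

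Our aim is to answer the question and to measure how far potency can fail. The answer is negative, for an elementary reason involving Dehn surgery. Most of the work goes into two positive statements. The first is that potency holds virtually for all finitely generated 3-manifold groups. The essential new case is that of closed graph manifolds, which need not be virtually fibered \cite{LW}. The second is a bound on the missing orders in a hyperbolic manifold group which depends only on the size of a triangulation. That a loxodromic element misses only finitely many orders can be deduced from Schinzel's theorem on primitive divisors \cite{Schinzel}, and we do not claim this as new. Our contribution there is the bound and, in the case of integral traces, its sharpness.

\section{Main Results}

All manifolds are connected. The \emph{distance} between two slopes on a torus is their geometric intersection number. The negative answer is as follows.

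\begin{Thm}\label{negthm}
Let $J$ be a null-homotopic knot in the interior of a compact orientable 3-manifold $Y$. Let $M$ be obtained by surgery on $J$ along a slope at distance $q\geq 2$ from the meridian, and let $g\in\pi_1(M)$ be the core of the surgery. Then every divisor $n>1$ of $q$ is a missing order for $g$. In particular, the fundamental groups of the following aspherical manifolds are not potent:
\begin{itemize}
\item[{\bf (a)}] every aspherical manifold obtained by nonintegral surgery on a knot in $S^3$;
\item[{\bf (b)}] the Weeks manifold;
\item[{\bf (c)}] the exterior of every twist knot other than the unknot, the trefoil and the figure-eight knot.
\end{itemize}
\end{Thm}

The failure disappears on a subgroup of finite index.

\begin{Thm}\label{virtthm}
Let $\pi$ be a finitely generated 3-manifold group. There is a torsion-free normal subgroup $G$ of finite index in $\pi$ with the following property. If $g\in\pi$ has infinite order, then every positive multiple of the order of $g$ in $\pi/G$ is a finitistic order for $g$ in $\pi$. In particular, $G$ is potent.
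\end{Thm}

A \emph{triangulation} of a compact 3-manifold will mean a decomposition into tetrahedra with some faces identified in pairs. It need not be simplicial. We call a compact orientable 3-manifold \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. It has \emph{integral traces} if all traces of its holonomy representation are algebraic integers. By a theorem of Bass this holds whenever the manifold contains no closed embedded essential surface \cite[Theorem 5.2.2]{MR}.

\begin{Thm}\label{hypthm}
There is an effectively computable absolute constant $C$ with the following property. Suppose $M$ is a hyperbolic 3-manifold which has a triangulation with $t$ tetrahedra, and $g\in\pi_1(M)$ is nontrivial. Then $g$ has at most $C^t$ missing orders, and each of them is at most $\exp(C^t)$. If $M$ has integral traces, then each of them is at most $C^t$.
\end{Thm}

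Lemma \ref{fiblem} gives manifolds with integral traces and a missing order of size at least $(3/2)^t$, so the last bound is optimal apart from the value of $C$. Lemma \ref{splicelem} shows that an element of a graph manifold group can miss infinitely many orders. Since Theorem \ref{hypthm} is uniform in $g$, it combines with Shalen's theorem to give the following.

\begin{Cor}\label{finitecor}
For a hyperbolic 3-manifold $M$ there are only finitely many pairs consisting of a nontrivial conjugacy class of $\pi_1(M)$ and an order $n\geq3$ which is missing for it.
\end{Cor}

We prove Theorem \ref{negthm} in Section \ref{surgsec}. Theorem \ref{virtthm} rests on a statement about graphs of groups, which is proved in Section \ref{homsec} and applied in Section \ref{assemblesec}. Theorem \ref{hypthm} is proved in Section \ref{hypsec} by reducing the holonomy representation modulo powers of prime ideals.

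\section{Missing Orders}\label{surgsec}

\subsection{The core of a surgery}

\begin{proof}[Proof of Theorem \ref{negthm}]
Let $T$ be the boundary of a regular neighborhood of $J$. Let $\mu,s\in\pi_1(T)$ be the meridian and the surgery slope. The map from $\pi_1(T)$ onto the fundamental group of the new solid torus is given by the intersection number with $s$. Thus in $\pi_1(M)$ the image of $\pi_1(T)$ is $\langle g\rangle$, and $\mu=g^{\pm q}$.

Killing $\mu$ and $s$ in the group of the exterior of $J$, in the two possible orders, gives
\[
\pi_1(M)/\langle\!\langle g^q\rangle\!\rangle\;\cong\;\pi_1(Y)/\langle\!\langle s\rangle\!\rangle .
\]
Since $J$ is null-homotopic, $\pi_1(T)$ has trivial image in $\pi_1(Y)$. So the group above is $\pi_1(Y)$, and $g$ is trivial in it. Consequently every homomorphism from $\pi_1(M)$ which kills $g^q$ also kills $g$. This proves the first assertion.

The same isomorphism shows that $g\neq1$ unless $\pi_1(M)\cong\pi_1(Y)$. For (a), take $Y=S^3$.

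For (b) and (c), let $J\cup J'$ be the Whitehead link. Its components are unknotted and have linking number $0$. The Weeks manifold is obtained, up to orientation, by surgery on $J$ and $J'$ with coefficients $5/2$ and $5$. Take $Y$ to be the lens space obtained by the surgery on $J'$ alone. The knot $J$ is null-homologous in $Y$, and it is null-homotopic because $\pi_1(Y)$ is abelian. This proves (b), with $q=2$.

Finally, take $Y$ to be the exterior of $J'$. This is a solid torus in which $J$ is null-homotopic. Surgery on $J$ with coefficient $1/k$ gives the exterior of a twist knot, and up to mirror image all twist knots arise in this way. The values $k=0,\pm1$ give the three excluded knots. For $|k|\geq2$ the knot group is nonabelian, and (c) follows with $q=|k|$.
\end{proof}

Case (c) can also be seen in the standard presentation
\[
\langle a,b\mid aw^k=w^kb\rangle,\qquad w=ba^{-1}b^{-1}a .
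\]
The relation $w^k=1$ forces $a=b$ and hence $w=1$. The first examples are the hyperbolic knots $5_2$ and $6_1$. The three excluded knots are fibered, so a twist knot has a potent group exactly when it is fibered.

\subsection{Large missing orders}

We now give the two families of examples which limit possible improvements of Theorem \ref{hypthm}.

\begin{Lem}\label{fiblem}
For all large $t$ there is a closed hyperbolic 3-manifold $M$ with integral traces, triangulated with at most $t$ tetrahedra, such that some nontrivial element of $\pi_1(M)$ has a missing order $n\geq(3/2)^t$.
\end{Lem}

\begin{proof}
Let $F_k$ be the $k$th Fibonacci number, with $F_0=0$ and $F_1=1$. Let $M_k$ be the result of $F_{k+1}/F_k$ surgery on the figure-eight knot. For $k\geq3$ this slope is nonintegral, so $M_k$ is hyperbolic and not Haken \cite[Chapter 4]{Thurston}. It therefore has integral traces. By Theorem \ref{negthm} its core is nontrivial and misses the order $F_k$.

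Fix a triangulation of the knot exterior whose boundary has one vertex and edges of slopes $0/1$, $1/0$ and $1/1$. Attaching a tetrahedron along the two boundary triangles replaces the triple of boundary slopes by any chosen adjacent triangle of the Farey graph. Any three consecutive fractions $F_{j+1}/F_j$ span a Farey triangle. After at most $k$ attachments, $F_{k+1}/F_k$ is therefore the slope of a boundary edge. Now glue in a fixed triangulated solid torus whose boundary has one vertex and has a meridian among its edges. This triangulates $M_k$ with $k+O(1)$ tetrahedra. The lemma follows because $F_k$ grows like $((1+\sqrt5)/2)^k$.
\end{proof}

\begin{Lem}\label{splicelem}
For each prime $\ell$ there is a closed aspherical graph manifold whose group has a nontrivial element $x$ such that every finitistic order $n>1$ for $x$ is divisible by $\ell$.
\end{Lem}

\begin{proof}
Let $E_1$ and $E_2$ be copies of the exterior of the $(\ell,\ell+1)$-torus knot. Glue them so that the meridian of each is the longitude of the other. The result is aspherical, and its group contains
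$\pi_1(E_1)=\langle x,y\mid x^\ell=y^{\ell+1}\rangle$.

Consider a quotient in which $x$ has finite order prime to $\ell$. There $x$ is a power of $x^\ell$ and hence of $y$, so $\pi_1(E_1)$ has cyclic image. The longitude of $E_1$, which is the meridian of $E_2$, is then trivial. This kills $\pi_1(E_2)$. In particular it kills the meridian of $E_1$, and so it kills $x$.
\end{proof}

\section{Quotients from Homology}\label{homsec}

We will repeatedly use one observation. If $N'\leq N$ are normal subgroups of $\pi$ and $N/N'$ has exponent dividing a prime $p$, then the order of an element modulo $N'$ is either its order modulo $N$ or $p$ times that order. Along a chain of such steps no power of $p$ is skipped. Note also that the finitistic orders of an element are closed under least common multiples, as one sees by mapping to a product of finite groups.

Call a group \emph{admissible} if it is the fundamental group of a finite graph of groups satisfying two conditions:
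\begin{enumerate}
\item Each vertex group $G_v$ is finitely generated and is residually a finite $p$-group for every prime $p$.
\item For each inclusion $G_e\leq G_v$ of an edge group and each subgroup $A$ of finite index in $G_v$, the group $A\cap G_e$ is a retract of $A$.
\end{enumerate}
The vertex groups are torsion-free, so an admissible group is torsion-free. Subgroups of finite index in admissible groups are admissible. So are free products of finitely many admissible groups, since one may join the graphs by edges with trivial groups.

Fix an admissible group $G$, its Bass--Serre tree $\mathcal T$, and a prime $p$. For a group $N$ put $P(N)=[N,N]N^p$, and let $P^j$ be the $j$th iterate of $P$. If $N$ is finitely generated, then $P^j(N)$ is a characteristic subgroup of finite index. If $N$ is residually a finite $p$-group, then $\bigcap_jP^j(N)=1$.

For a subgroup $N$ of finite index in $G$, let $R(N)$ be the subgroup generated by the stabilizers $N_v$ of the vertices of $\mathcal T$. Fix a vertex $v$, and send $x\in N$ to the projection of the path from $v$ to $xv$. This maps $N$ onto the fundamental group of the graph $N\backslash\mathcal T$, with kernel $R(N)$ \cite[I.5.4]{Serre}. In particular, $N/R(N)$ is free.

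The next lemma makes the homology of the vertex groups survive in a cover of the graph. The device of extending partial isomorphisms to automorphisms and then passing to such a cover is used by Aschenbrenner and Friedl \cite{AF}.

\begin{Lem}\label{coverlem}
Let $N$ have finite index in $G$. There is a subgroup $N^*$ of finite index in $N$ which contains $R(N)$ and satisfies $P(N^*)\cap N_v= P(N_v)$ for every vertex $v$ of $\mathcal T$.
\end{Lem}

\begin{proof}
Consider the finite graph of groups for the action of $N$ on $\mathcal T$. For an oriented edge $e$ with origin $o(e)$ and terminus $t(e)$, write $\iota_e:N_e\to N_{t(e)}$ for the inclusion. As in \cite[I.5.1]{Serre}, $N$ is a subgroup of the group $F$ generated by the vertex groups and the oriented edges, subject to
\[
\bar e=e^{-1},\qquad e\,\iota_e(a)\,e^{-1}=\iota_{\bar e}(a)\quad(a\in N_e).
\]
The vertex stabilizers in $N$ are conjugates in $F$ of the vertex groups.

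Choose a finite vector space $W$ over $\mathbb F_p$ and, for each vertex group, a homomorphism $\psi_v:N_v\to W$ with kernel $P(N_v)$. Since edge groups are retracts, both $\psi_{t(e)}\iota_e$ and $\psi_{o(e)}\iota_{\bar e}$ induce injections of $N_e/P(N_e)$ into $W$. Any two linear injections of a space into $W$ differ by an automorphism of $W$. So we can choose $A_e\in \mathrm{GL}(W)$ with
\[
A_e\,\psi_{t(e)}\iota_e=\psi_{o(e)}\iota_{\bar e},\qquad A_{\bar e}=A_e^{-1}.
\]
The maps $\psi_v$ and the assignments $e\mapsto A_e$ define a homomorphism $\psi:F\to W\rtimes \mathrm{GL}(W)$.

Put $N^*=N\cap\psi^{-1}(W)$. As $W$ is normal in the semidirect product, $\psi$ maps every vertex stabilizer $N_v$ into $W$, with kernel $P(N_v)$. Hence $R(N)\leq N^*$. Moreover $\psi$ kills $P(N^*)$, so $P(N^*)\cap N_v\leq P(N_v)$. The reverse inclusion holds because $N_v\leq N^*$.
\end{proof}

We also need to know that a nontrivial element cannot stay in the groups $R(N)$ forever. Retractions are used here as in the theorem of Boler and Evans on amalgams \cite{BE}.

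\begin{Lem}\label{seplem}
Let $N_0,N_1,\dots$ be subgroups of finite index in $G$ with $(N_j)_v\leq P^j(G_v)$ for all $j$ and all vertices $v$. If $x\in R(N_j)$ for all large $j$, then $x=1$.
\end{Lem}

\begin{proof}
Fix a vertex $v$. If $xv=v$, then $x\in\bigcap_jP^j(G_v)=1$.

Suppose that $xv\neq v$. For all large $j$, the geodesic from $v$ to $xv$ projects to a null-homotopic loop in $N_j\backslash\mathcal T$. This loop must backtrack. Thus there is an interior vertex $w$ of the geodesic, with distinct edges $e$ and $f$ of the geodesic issuing from it, such that $f=y_je$ for some $y_j\in P^j(G_w)$. The same $w$, $e$ and $f$ serve for infinitely many $j$.

Fix $y\in G_w$ with $f=ye$, and let $r:G_w\to G_e$ be a retraction. For each of these $j$ we have $y\in y_jG_e$, and so
\[
y\,r(y)^{-1}=y_j\,r(y_j)^{-1}\in P^j(G_w).
\]
It follows that $y=r(y)\in G_e$. This contradicts $f\neq e$.
\end{proof}

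In the following theorem the larger group $\pi$ is not assumed to act on $\mathcal T$.

\begin{Thm}\label{treethm}
Let $G$ be an admissible normal subgroup of finite index in a group $\pi$. If $g\in\pi$ has infinite order, and has order $s$ in $\pi/G$, then every positive multiple of $s$ is a finitistic order for $g$.
\end{Thm}

\begin{proof}
By taking least common multiples, it suffices to obtain the orders $sp^k$, $k\geq0$, for a fixed prime $p$.

Define normal subgroups of finite index in $\pi$ as follows. Put $N_0=G$. Given $N_j$, let $N_j'$ be the intersection of the $\pi$-conjugates of the group $N_j^*$ from Lemma \ref{coverlem}, and put $N_{j+1}=P(N_j')$. That lemma gives $(N_{j+1})_v\leq P((N_j)_v)$. By induction, $(N_j)_v\leq P^j(G_v)$.

Let $s_j$ be the order of $g$ modulo $N_j$, so that $s_0=s$. Call $j$ \emph{quiet} if all $\pi$-conjugates of $g^{s_j}$ lie in $R(N_j)$. In that case they all lie in $N_j^*$, so $g^{s_j}\in N_j'$. The order of $g$ modulo $N_j'$ is then still $s_j$, and therefore
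\begin{equation}\label{stepeq}
s_{j+1}\in\{s_j,\,ps_j\}\qquad\text{when $j$ is quiet.}
\end{equation}

\emph{Case 1.} Assume every $j$ is quiet. If the $s_j$ were eventually constant, a fixed nontrivial power of $g$ would lie in $R(N_j)$ for all large $j$. Lemma \ref{seplem} rules this out. By (\ref{stepeq}) the $s_j$ take every value $sp^k$.

\emph{Case 2.} Assume $j$ is the first index which is not quiet. By (\ref{stepeq}) we have $s_j=sp^a$ for some $a$, and the values $sp^k$ with $k\leq a$ occur among $s_0,\dots,s_j$. Continue with the subgroups $P^i(N_j)$, $i\geq0$. They are normal and of finite index in $\pi$, and each step multiplies the order of $g$ by $1$ or $p$. Some conjugate of $g^{s_j}$ has nontrivial image in the free group $N_j/R(N_j)$. A free group is torsion-free and is residually a finite $p$-group. Hence the order of this conjugate modulo $P^i(N_j)$ tends to infinity with $i$. So does the order of $g$, and the values $sp^k$ with $k>a$ occur as well.
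\end{proof}

\section{Hyperbolic Manifolds}\label{hypsec}

Throughout this section $c_1,c_2,\dots$ and all implied constants are positive, absolute and effectively computable.

\subsection{Heights and cyclotomic polynomials}

Let $L$ be a number field of degree $D$, and let $\alpha\in L$ be nonzero and not a root of unity. For a prime ideal $\fp$ of $L$, write $v_\fp$ for its valuation, with value group $\Z$, and $N\fp$ for its norm. The absolute logarithmic height $h=h(\alpha)$ is given by
\begin{equation}\label{heighteq}
Dh=\sum_{\sigma:L\to\C}\log^+|\sigma\alpha|+\sum_\fp\max\{0,-v_\fp(\alpha)\}\log N\fp .
\end{equation}
We quote two results. The theorem of Blanksby and Montgomery \cite{BM}, together with the trivial bound $Dh\geq\log2$ when $\alpha$ is not an algebraic integer, gives
\begin{equation}\label{bmeq}
h\geq c_1D^{-3}.
\end{equation}
The theorem of Baker and W\"ustholz \cite{BW} has the following special case. If $\gamma\neq0$ is algebraic of degree at most $D$, if $a,b\in\Z$, and if $\Lambda=a\log\gamma+b\log(-1)$ is nonzero, with principal values of the logarithms, then
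\begin{equation}\label{bweq}
\log|\Lambda|\geq-c_2D^5\bigl(1+h(\gamma)+|\log\gamma|\bigr)\log\bigl(3\max\{|a|,|b|\}\bigr).
\end{equation}

Let $\Phi_n$ be the $n$th cyclotomic polynomial. We will say that $\fp$ \emph{detects} $n$ if
\[
v_\fp(\alpha)=0\qquad\text{and}\qquad v_\fp(\Phi_n(\alpha))>v_\fp(n).
\]
The next two lemmas follow the method of Schinzel \cite{Schinzel} and Stewart \cite{Stewart}. We do not require $\fp$ to be a primitive divisor of $\alpha^n-1$, and this allows a threshold which is polynomial in $D$.

\begin{Lem}\label{detectlem}
Every $n\geq c_3D^{16}$ is detected by some prime ideal of $L$.
\end{Lem}

\begin{proof}
Put $\beta=\Phi_n(\alpha)\neq0$ and
\[
S=\sum_{v_\fp(\alpha)=0}v_\fp(\beta)\log N\fp .
\]
Since $\sum_\fp v_\fp(n)\log N\fp=D\log n$, it suffices to show that $S>D\log n$.

We have $v_\fp(\beta)=0$ when $v_\fp(\alpha)>0$, and $v_\fp(\beta)=\varphi(n)v_\fp(\alpha)$ when $v_\fp(\alpha)<0$. For each embedding $\sigma$, let $\gamma_\sigma$ be one of $(\sigma\alpha)^{\pm1}$ with $|\gamma_\sigma|\leq1$. The product formula, equation (\ref{heighteq}) and the identity $\Phi_n(X)=\prod_{m|n}(X^m-1)^{\mu(n/m)}$ give
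\begin{align*}
S&=\varphi(n)Dh+\sum_\sigma\bigl(\log|\sigma\beta|-\varphi(n)\log^+|\sigma\alpha|\bigr)\\
&=\varphi(n)Dh+\sum_\sigma\sum_{m|n}\mu(n/m)\log|\gamma_\sigma^m-1| .
\end{align*}

Consider one term, with $\gamma=\gamma_\sigma$. If $|\gamma^m-1|\geq1/2$, its logarithm has absolute value at most $\log2$. Otherwise $|\gamma|>1/2$, so $|\log\gamma|<5$. The principal logarithm of $\gamma^m$ then has the form $\Lambda=m\log\gamma+b\log(-1)$ with $|b|\leq m+1$, and $0<|\Lambda|\leq2|\gamma^m-1|$. Since $h(\gamma)=h$, inequalities (\ref{bmeq}) and (\ref{bweq}) show that in both cases
\[
\bigl|\log|\gamma^m-1|\bigr|\leq c_4D^8h\log(3n).
\]
Let $\tau(n)$ be the number of divisors of $n$. Using (\ref{bmeq}) once more, we obtain
\[
S-D\log n\geq Dh\bigl(\varphi(n)-c_5D^8\tau(n)\log(3n)\bigr).
\]
The elementary estimate $\varphi(n)\geq c_6\sqrt n\,\tau(n)\log(3n)$ makes the right side positive for $n\geq c_3D^{16}$.
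\end{proof}

\begin{Lem}\label{fewlem}
Suppose $\fp$ detects $n$. Let $p$ be its residue characteristic, and let $m$ be the multiplicative order of $\alpha$ modulo $\fp$. Then $n=mp^j$ with $0\leq j\leq D$. In particular, $\fp$ detects at most $D+1$ integers, and each is at most $p^{2D}$.
\end{Lem}

\begin{proof}
Write $n=m'p^j$ with $p\nmid m'$. Modulo $p$, the polynomial $\Phi_n$ is a power of $\Phi_{m'}$, whose roots have order $m'$. Hence $m'=m$.

Put $e=v_\fp(p)\leq D$. If $v_\fp(y-1)>0$, then
\begin{equation}\label{geomeq}
\frac{y^p-1}{y-1}=1+y+\dots+y^{p-1}\equiv p\pmod{y-1}
\end{equation}
in the valuation ring, so $v_\fp(y^p-1)>v_\fp(y-1)$. By induction, $v_\fp(\alpha^{mp^i}-1)\geq i+1$ for all $i\geq0$.

Suppose $j>e$, and take $y=\alpha^{n/p}$. Then $v_\fp(y-1)\geq j>e$, so the quotient in (\ref{geomeq}) has valuation exactly $e$. This quotient is a multiple of $\Phi_n(\alpha)$ in $\Z[\alpha]$. Thus $v_\fp(\Phi_n(\alpha))\leq e\leq v_\fp(n)$, contrary to the hypothesis. So $j\leq e\leq D$. Finally, $m<N\fp\leq p^D$.
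\end{proof}

\subsection{The holonomy representation}

Let $M$ be a hyperbolic 3-manifold with a triangulation with $t$ tetrahedra. Its holonomy lifts to a faithful representation $\rho:\pi_1(M)\to\SL_2(\C)$ \cite{Culler}. We control the arithmetic of $\rho$ by regarding it as an isolated solution of equations read from the triangulation. Broaddus \cite{Broaddus} uses this technique to bound the degrees of covers of knot complements. We need singly exponential estimates. These are provided by the following standard type of bound, which we prove in Appendix \ref{isolapp}.

\begin{Lem}\label{isollem}
Let $f_1,\dots,f_s\in\Z[x_1,\dots,x_N]$ have degree at most $2$, and suppose that the absolute values of the coefficients of each $f_k$ sum to at most $4$. Let $z\in\C^N$ be an isolated common zero. Then $[\Q(z_1,\dots,z_N):\Q]\leq2^N$, and there is a positive integer $B$ with $\log B\leq2^{O(N+s)}$ such that every $Bz_j$ is an algebraic integer.
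\end{Lem}

\begin{Lem}\label{hollem}
There are a number field $K$ and a positive integer $B$ with
\[
[K:\Q]\leq2^{O(t)},\qquad\log B\leq2^{O(t)},
\]
such that a conjugate of $\rho$ has image in $\SL_2(\mathcal O_K[1/B])$.
\end{Lem}

\begin{proof}
Introduce a $2\times2$ matrix $X_e$ of unknowns for each oriented edge $e$ of the triangulation. Impose $\det X_e=1$ and $X_eX_{\bar e}=I$. Impose $X_e=I$ for the edges of a maximal tree, and a relation $X_eX_{e'}=X_{e''}$ for each triangle. The solutions are the representations of $\pi_1(M)$ in $\SL_2(\C)$.

On each boundary torus choose a shortest essential closed edge path. These paths are simple, and their total length is at most $6t$. Introduce further matrices of unknowns for the successive partial products of the $X_e$ along them, with the quadratic equations which define those products. Require the trace of each complete product to equal its value at $\rho$, which is $2$ or $-2$.

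Two of the matrices $X_e$ at $\rho$ do not commute. Call them $U$ and $V$. Since the group is discrete and torsion-free, they have no common fixed point on the sphere at infinity. Conjugate so that $U$ fixes $\infty$ and $V$ fixes $0$. Then $U_{12}\neq0$, and after a diagonal conjugation
\[
U_{21}=0,\qquad V_{12}=0,\qquad U_{12}=1 .
\]
Add these three equations. At most four conjugates of $\rho$ satisfy them, one for each choice of the two fixed points.

By local rigidity, any representation sufficiently close to $\rho$ which has the same traces on the chosen boundary curves is conjugate to $\rho$. See \cite{Weil} for the closed case, and \cite[Chapter 5]{Thurston} or \cite[Appendix B]{BP} for the cusped case. Thus $\rho$ gives an isolated solution of our system. There are $O(t)$ unknowns and $O(t)$ equations, all of the form required by Lemma \ref{isollem}. That lemma completes the proof.
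\end{proof}

\subsection{Loxodromic elements}

Identify $\pi_1(M)$ with its image $\Gamma\leq\SL_2(\mathcal O_K[1/B])$, and let $g\in\Gamma$ be loxodromic. Let $\lambda$ be an eigenvalue of $g$, and put $L=K(\lambda)$ and $\alpha=\lambda^2$. Then $|\alpha|\neq1$, so $\alpha$ is not a root of unity. Whatever $g$ may be, we have
\[
D=[L:\Q]\leq2[K:\Q]\leq2^{O(t)} .
\]

For a prime ideal $\fp$ of $L$, let $\mathcal O_\fp$ be the valuation ring of the completion $L_\fp$. Call $\fp$ \emph{good} if $\Gamma$ preserves an $\mathcal O_\fp$-lattice in $L_\fp^2$, and \emph{bad} otherwise. Every bad prime divides $B$.

If $M$ has integral traces, then there are no bad primes. Indeed, $\Gamma$ is absolutely irreducible, so it contains a basis of the algebra of $2\times2$ matrices. Every element of $\Gamma$ pairs integrally with this basis under the nondegenerate trace form. The $\mathcal O_\fp$-span of $\Gamma$ is therefore a finitely generated module, and applying it to $\mathcal O_\fp^2$ gives an invariant lattice.

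\begin{Lem}\label{redlem}
If a good prime detects $n\geq2$, then $n$ is a finitistic order for $g$.
\end{Lem}

\begin{proof}
Let $\fp$ be such a prime, and write $n=mp^j$ as in Lemma \ref{fewlem}. Conjugate $\Gamma$ into $\SL_2(\mathcal O_\fp)$. For $i\geq1$, let $\Gamma_i$ consist of the elements which are scalar modulo $\fp^i$. These are normal subgroups of finite index, and the binomial theorem shows that $\Gamma_i/\Gamma_{i+1}$ has exponent dividing $p$. No nontrivial power of $g$ is scalar. Hence the order of $g$ modulo $\Gamma_i$ tends to infinity, by factors of $1$ or $p$ at each step.

If $m>1$, the reduction of $g$ modulo $\fp$ has distinct eigenvalues whose ratio has order $m$. Then $g$ has order $m$ modulo $\Gamma_1$, so it has order $mp^j$ modulo some $\Gamma_i$.

If $m=1$, the reduction is a scalar multiple of a unipotent matrix. Then $g$ has order $1$ or $p$ modulo $\Gamma_1$. Since $n=p^j$ with $j\geq1$, the order $n$ is again attained.
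\end{proof}

By Lemmas \ref{detectlem} and \ref{redlem}, every missing order for $g$ is either less than $c_3D^{16}$ or is detected by a bad prime. There are at most $D\log_2B$ bad primes, and their residue characteristics are at most $B$. By Lemma \ref{fewlem}, the number of missing orders is at most
\[
c_3D^{16}+D(D+1)\log_2B\leq2^{O(t)} ,
\]
and each of them is at most
\[
\max\{c_3D^{16},B^{2D}\}\leq\exp\bigl(2^{O(t)}\bigr).
\]
When $M$ has integral traces, each is less than $c_3D^{16}\leq2^{O(t)}$. This proves Theorem \ref{hypthm} for loxodromic elements.

\subsection{Parabolic elements}

The remaining elements are handled by the orbifold theorem. We use it in the following form \cite[Corollary 1.3]{BLP}: a compact orientable 3-orbifold with no bad 2-suborbifold is the quotient of a compact manifold by a finite group.

\begin{Lem}\label{parlem}
A parabolic element of $\pi_1(M)$ has no missing orders.
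\end{Lem}

\begin{proof}
Up to conjugacy the element is $g=a^k$, where $k\geq1$ and $a$ is an essential simple closed curve on a boundary torus. Let $n\geq2$. Fill this torus along $a$, and give the core of the filling cone angle $2\pi/(nk)$.

The resulting orbifold has a single singular circle, so it contains no sphere with two cone points of different orders. A sphere with exactly one cone point would give a disk in $M$ bounded by $a$, which is impossible. Thus there is no bad 2-suborbifold, and the orbifold has a finite regular cover which is a manifold. The local group of the singular circle injects into the covering group. In this finite quotient of $\pi_1(M)$, the element $a$ has order $nk$ and $g$ has order $n$.
\end{proof}

Every nontrivial element of $\pi_1(M)$ is loxodromic or parabolic, so Theorem \ref{hypthm} is proved.

\section{Assembling the Potent Subgroup}\label{assemblesec}

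It remains to find an admissible subgroup of finite index in a 3-manifold group. We begin with the prime summands.

\begin{Lem}\label{productlem}
Suppose a compact 3-manifold is obtained by gluing along boundary tori finitely many products $F\times S^1$, where each $F$ is a compact orientable surface with at least two boundary components. Then its fundamental group is admissible.
\end{Lem}

\begin{proof}
Each vertex group is the product of a finitely generated free group with $\Z$, so the first condition holds.

A subgroup of finite index in a vertex group is the group of a finite cover of $F\times S^1$. Such a cover is an orientable circle bundle over a finite cover $F'$ of $F$. As $F'$ is orientable with nonempty boundary, the bundle is a product $F'\times S^1$. The surface $F'$ has at least two boundary components, so any one boundary curve belongs to a free basis of $\pi_1(F')$. Hence the group of each boundary torus is a retract of $\pi_1(F')\times\Z$. This is the second condition.
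\end{proof}

\begin{Lem}\label{primelem}
The group of a closed, orientable, prime 3-manifold $M$ has an admissible subgroup of finite index.
\end{Lem}

\begin{proof}
This is clear if $\pi_1(M)$ is finite or infinite cyclic, so assume that $M$ is aspherical. By geometrization there are three cases.

\emph{Case 1.} Assume $M$ is hyperbolic, has a hyperbolic JSJ piece, or is finitely covered by a torus bundle. Then a finite cover fibers over the circle \cite{Agol,PW,Wise}. Its group is an HNN extension whose edge group and vertex group are both the group of the fiber. The second condition of admissibility is then trivial. The first holds because orientable surface groups are residually free \cite{Baumslag}.

\emph{Case 2.} Assume $M$ is Seifert fibered. A finite cover is an orientable circle bundle over a closed orientable surface of positive genus. Cut the base along two parallel copies of a nonseparating curve, and apply Lemma \ref{productlem}.

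\emph{Case 3.} Assume $M$ is a graph manifold which is not geometric. It has a finite cover whose JSJ pieces are products $F\times S^1$ with $F$ orientable of positive genus \cite[Lemma 2.1]{KL}. For each piece whose base has only one boundary component, choose a nontrivial homomorphism to $\Z/2$ which factors through the capped-off base. Use the trivial homomorphism on the other pieces. All of these vanish on the JSJ tori, so they extend to a homomorphism of the whole group. In the corresponding cover, of degree at most $2$, every piece is a product with at least two boundary components. Lemma \ref{productlem} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{virtthm}]
By the compact core theorem \cite{Scott}, $\pi$ is the group of a compact 3-manifold. A manifold with boundary is a retract of its double, so $\pi$ embeds in the group of a closed 3-manifold. The conclusion of the theorem passes to subgroups, by intersecting them with $G$. We may therefore assume that $\pi$ is the group of a closed 3-manifold.

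A subgroup $\pi^+$ of index at most $2$ is the group of a closed orientable manifold. It is a free product $G_1*\dots*G_r$ of groups of prime manifolds. By Lemma \ref{primelem}, each $G_i$ has an admissible subgroup $H_i$ of finite index.

Take a finite nonempty set whose size is divisible by all the indices $[G_i:H_i]$, and let $G_i$ act on it as a union of copies of $G_i/H_i$. These actions combine to an action of $\pi^+$. Let $H$ be the stabilizer of a point. By the Kurosh subgroup theorem, $H$ is a free product of a finitely generated free group and finitely many copies of the $H_i$. Thus $H$ is admissible.

Let $G$ be the intersection of the conjugates of $H$ in $\pi$. It is an admissible normal subgroup of finite index, and Theorem \ref{treethm} gives the result.
\end{proof}

\section{Conclusions}

The groups of aspherical 3-manifolds need not be potent, but every finitely generated 3-manifold group has a potent subgroup of finite index. Theorem \ref{virtthm} also gives each such group an integer $r$ whose multiples are finitistic orders for all elements of infinite order. By Lemma \ref{splicelem}, the multiples of $r$ cannot in general be replaced by all large integers. For hyperbolic manifolds they can, and for manifolds with integral traces the worst threshold is exponential in the number of tetrahedra.

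Two questions about hyperbolic manifolds are left open. When the traces are not integral, there is a gap between the exponential examples of Lemma \ref{fiblem} and our doubly exponential bound on the largest missing order. We also do not know whether Corollary \ref{finitecor} remains true when the order $2$ is included.

\appendix

\section{Appendix}

\subsection{Isolated solutions of quadratic systems}\label{isolapp}

The proof below uses the generalized characteristic polynomial of Canny \cite{Canny}. For a polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients.

\begin{proof}[Proof of Lemma \ref{isollem}]
By B\'ezout's inequality, a set in $\C^N$ defined by equations of degree at most $2$ has at most $2^N$ irreducible components. The automorphisms of $\C$ permute the isolated common zeros of the $f_k$. Hence $z$ is algebraic and generates a field of degree at most $2^N$.

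We next reduce to $N$ equations. We choose successively
\[
F_i=\sum_{k=1}^s a_i^{k-1}f_k,\qquad a_i\in\{1,\dots,s2^N\},
\]
so that every component through $z$ of $\{F_1=\dots=F_i=0\}$ has dimension $N-i$. Suppose $F_1,\dots,F_{i-1}$ have been chosen, with $i\leq N$. Each component through $z$ of their zero set has positive dimension. Since $z$ is isolated, some $f_k$ does not vanish identically on that component. So at most $s-1$ values of $a_i$ make $F_i$ vanish identically on it. As there are at most $2^N$ components, a suitable $a_i$ exists. In the end $z$ is an isolated zero of $F=(F_1,\dots,F_N)$, and
\[
\|F_i\|\leq H:=4s(s2^N)^s .
\]

Introduce a parameter $u$ and consider the system
\begin{equation}\label{perteq}
x_i^3=uF_i(x),\qquad 1\leq i\leq N .
\end{equation}
Call a monomial $x^a$ \emph{reduced} if all of its exponents are at most $2$. There are $3^N$ reduced monomials. Replacing a factor $x_i^3$ by $uF_i$ lowers the degree in $x$. By induction on $k$, a monomial of degree $k$ is therefore congruent modulo (\ref{perteq}) to a $\Z[u]$-linear combination of reduced monomials with total norm at most $H^k$. Fix $j$. For each reduced monomial $x^a$ we may write
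\[
x_jx^a\equiv\sum_b m_{ab}(u)\,x^b,\qquad\sum_b\|m_{ab}\|\leq H^{2N+1},
\]
where $x^b$ runs over the reduced monomials. Put
\[
Q(u,X)=\det\bigl(XI-(m_{ab}(u))\bigr)\in\Z[u,X].
\]
This polynomial is monic in $X$, and $\|Q\|\leq(1+H^{2N+1})^{3^N}$. At any solution of (\ref{perteq}), the values of the reduced monomials form a nonzero eigenvector of $(m_{ab}(u))$ with eigenvalue $x_j$. Hence $Q(u,x_j)=0$.

An isolated zero of a holomorphic map $\C^N\to\C^N$ has positive local degree, so it persists under small perturbations. Apply this to the maps $(F_i-u^{-1}x_i^3)_{i}$. We obtain solutions $z(u)$ of (\ref{perteq}) with $z(u)\to z$ as $u\to\infty$. Let $Q_0(X)\neq0$ be the coefficient of the highest power of $u$ in $Q$. Dividing the equation $Q(u,z_j(u))=0$ by that power and passing to the limit gives $Q_0(z_j)=0$.

If $b_j$ is the leading coefficient of $Q_0$, then $b_jz_j$ is an algebraic integer and $|b_j|\leq\|Q\|$. Take $B=\prod_j|b_j|$. Then
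\[
\log B\leq N3^N\log\bigl(1+H^{2N+1}\bigr)\leq2^{O(N+s)} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol. The virtual Haken conjecture. With an appendix by I. Agol, D. Groves and J. Manning. {\em Doc. Math.}, 18:1045--1087, 2013.

\bibitem{AH} E. S. Allman and E. Hamilton. Abelian subgroups of finitely generated Kleinian groups are separable. {\em Bull. London Math. Soc.}, 31:163--172, 1999.

\bibitem{AF} M. Aschenbrenner and S. Friedl. 3-manifold groups are virtually residually $p$. {\em Mem. Amer. Math. Soc.}, 225(1058), 2013.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton. {\em 3-Manifold Groups}. European Mathematical Society, Z\"urich, 2015. Also arXiv:1205.0202.

\bibitem{BW} A. Baker and G. W\"ustholz. Logarithmic forms and group varieties. {\em J. Reine Angew. Math.}, 442:19--62, 1993.

\bibitem{Baumslag} G. Baumslag. On generalised free products. {\em Math. Z.}, 78:423--438, 1962.

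\bibitem{BM} P. E. Blanksby and H. L. Montgomery. Algebraic integers near the unit circle. {\em Acta Arith.}, 18:355--369, 1971.

\bibitem{BLP} M. Boileau, B. Leeb and J. Porti. Geometrization of 3-dimensional orbifolds. {\em Ann. of Math.}, 162:195--290, 2005.

\bibitem{BP} M. Boileau and J. Porti. Geometrization of 3-orbifolds of cyclic type. {\em Ast\'erisque}, 272, 2001.

\bibitem{BE} J. Boler and B. Evans. The free product of residually finite groups amalgamated along retracts is residually finite. {\em Proc. Amer. Math. Soc.}, 37:50--52, 1973.

\bibitem{Broaddus} N. Broaddus. Noncyclic covers of knot complements. {\em Geom. Dedicata}, 111:211--239, 2005.

\bibitem{Canny} J. Canny. Generalised characteristic polynomials. {\em J. Symbolic Comput.}, 9:241--250, 1990.

\bibitem{Culler} M. Culler. Lifting representations to covering groups. {\em Adv. Math.}, 59:64--70, 1986.

\bibitem{Hempel} J. Hempel. Residual finiteness for 3-manifolds. In {\em Combinatorial Group Theory and Topology}, Ann. of Math. Stud. 111, pages 379--396. Princeton Univ. Press, 1987.

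\bibitem{KL} M. Kapovich and B. Leeb. 3-manifold groups and nonpositive curvature. {\em Geom. Funct. Anal.}, 8:841--852, 1998.

\bibitem{LW} J. Luecke and Y.-Q. Wu. Relative Euler number and finite covers of graph manifolds. In {\em Geometric Topology (Athens, GA, 1993)}, pages 80--103. Amer. Math. Soc., 1997.

\bibitem{MR} C. Maclachlan and A. W. Reid. {\em The Arithmetic of Hyperbolic 3-Manifolds}. Springer, 2003.

\bibitem{Minasyan} A. Minasyan. Virtual retraction properties in groups. {\em Int. Math. Res. Not.}, 2021. Also arXiv:1810.02654.

\bibitem{PW} P. Przytycki and D. T. Wise. Mixed 3-manifolds are virtually special. {\em J. Amer. Math. Soc.}, 31:319--347, 2018.

\bibitem{Schinzel} A. Schinzel. Primitive divisors of the expression $A^n-B^n$ in algebraic number fields. {\em J. Reine Angew. Math.}, 268/269:27--33, 1974.

\bibitem{Scott} G. P. Scott. Compact submanifolds of 3-manifolds. {\em J. London Math. Soc.}, 7:246--250, 1973.

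\bibitem{Serre} J.-P. Serre. {\em Trees}. Springer, 1980.

\bibitem{Shalen} P. B. Shalen. Orders of elements in finite quotients of Kleinian groups. {\em Pacific J. Math.}, 256:211--234, 2012.

\bibitem{Stewart} C. L. Stewart. Primitive divisors of Lucas and Lehmer numbers. In {\em Transcendence Theory: Advances and Applications}, pages 79--92. Academic Press, 1977.

\bibitem{Thurston} W. P. Thurston. {\em The Geometry and Topology of Three-Manifolds}. Princeton lecture notes, 1979.

\bibitem{Weil} A. Weil. On discrete subgroups of Lie groups, II. {\em Ann. of Math.}, 75:578--602, 1962.

\bibitem{Wise} D. T. Wise. {\em The Structure of Groups with a Quasiconvex Hierarchy}. Ann. of Math. Stud. 209. Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
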